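\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\e}{\varepsilon}
\newcommand{\claim}[1]{\medskip\noindent{\bf Claim #1.} }
\newcommand{\bcpf}{\medskip\noindent{\bf Proof of Claim.} }
\newcommand{\ecpf}{\nolinebreak\hspace{5pt}\rule[-1pt]{2pt}{8pt}\medskip}
\newcommand{\brm}{\smallskip\noindent{\bf Remark.} }

\title{The Acyclic Orientation Game Is PSPACE-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a graph $G$, let $c(G)$ denote the worst-case number of edge queries needed
to identify a hidden acyclic orientation of $G$. The graph is \emph{exhaustive}
if no query can be saved, that is, if $c(G)=e(G)$.

We prove that recognizing exhaustive graphs is PSPACE-complete. This determines
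the complexity of the acyclic orientation game and answers questions of Aigner,
Triesch, and Tuza, of Tuza, and of Pikhurko. We also show that, for every
$\e>0$, approximating $c(G)$ on graphs of order $n$ within a factor $n^{1-\e}$
is NP-hard. The exponent is best possible; the previous hardness factor was
$74/73-\e$.
\end{abstract}

\section{Introduction}

Two players, \emph{Algy} (he) and \emph{Strategist} (she), play the
\emph{acyclic orientation game} on a graph $G$. Algy names edges one at a time,
and Strategist gives each named edge a direction without ever closing a directed
cycle. They stop as soon as only one acyclic orientation of $G$ agrees with her
answers. He wants to stop early and she wants to stop late. The number of
questions asked under optimal play is denoted by $c(G)$. For the complete graph
this is the problem of sorting with the fewest comparisons. In general, it is
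sorting in which only adjacent elements may be compared.

Aigner, Triesch, and Tuza~\cite{ATT} studied this parameter and called $G$
\emph{exhaustive} if $c(G)=e(G)$. Every \emph{cover graph} (the underlying graph
of the Hasse diagram of a poset) is exhaustive, since Strategist can answer
according to the diagram. There are other exhaustive graphs, such as the
triangle, on which she has to adapt her orientation to the order of the
questions. Alon and Tuza~\cite{AT} investigated the game on random graphs, and
Pikhurko~\cite{P} showed that $c(G)\le(1/4+o(1))n^2$ for all graphs of order
$n$.

A related problem, in which the hidden orientation is promised to contain a
directed Hamilton path, is known as \emph{generalized sorting}~\cite{HKK,KN}.
Its randomized query complexity has recently been shown to be $O(n\log n)$, see
Behnezhad and Ferrante~\cite{BF} and Daliri and Mackey~\cite{DM}. These results
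bound the number of queries over all graphs. Our concern is the difficulty of
finding the optimum for a given graph.

The complexity of deciding whether $c(G)\le k$ was raised
in~\cite[Page~10]{ATT}. It appears as Problem~59 in Tuza's
collection~\cite{T}, where Problem~58 asks for the complexity of recognizing
exhaustive graphs. Pikhurko~\cite{P} proved that the first problem is NP-hard
and suggested that it might be PSPACE-complete. As far as we know, no hardness
result was available for the second. Our main theorem settles both.

\begin{theorem}\label{th:main}
It is PSPACE-complete to decide whether a given graph is exhaustive.
Consequently, it is PSPACE-complete to decide, given $G$ and $k$, whether
$c(G)\le k$.
\end{theorem}

Thus, unless $\mathrm{NP}=\mathrm{PSPACE}$, neither exhaustive nor
non-exhaustive graphs can be characterized by certificates that are checkable
in polynomial time. By comparison, recognizing cover graphs is NP-complete, as
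shown by Ne\v set\v ril and R\"odl~\cite{NR} and by Brightwell~\cite{B}.

Pikhurko~\cite{P} also proved that $c(G)$ is NP-hard to approximate within
$74/73-\e$, gave a polynomial time approximation within $O(n/\log n)$, and
asked for this gap to be closed. A separate and much shorter argument shows
that his algorithm has the right exponent.

\begin{theorem}\label{th:approx}
For every $\e>0$, approximating $c(G)$ on graphs of order $n$ within a factor
$n^{1-\e}$ is NP-hard.
\end{theorem}

The proof of Theorem~\ref{th:main} is a reduction from quantified Boolean
formulas. The main obstacle is that Algy need not respect the order of the
quantifiers. Loff and Milovanov~\cite{LM} met the same obstacle when they
proved that the decision tree complexity of a function given by a circuit is
PSPACE-hard to compute. Like them, we arrange that a question asked out of turn
helps the adversary. However, we have no circuit that could inspect the play.
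Any device for detecting a premature question consists of edges, which can
themselves be asked prematurely. Moreover, the graph is unoriented at the
start, and Strategist is not allowed to lose even one edge.

We deal with this in three steps. In Section~\ref{formulas} we introduce a game
on formulas and build a `clock' that protects all variables, including its own,
against premature questions. In Section~\ref{books} we simulate this game on a
partially oriented graph, with one copy of $K_4$ minus an edge for each
variable. In Section~\ref{exhaustive} we show that the initial partial
orientation can be dispensed with. Theorem~\ref{th:approx} is proved in
Section~\ref{approx}.

Our graphs contain triangles and a bounded number of vertices of large degree.
We do not know whether Theorem~\ref{th:main} holds for triangle-free graphs or
for graphs of bounded maximum degree. It also remains open whether
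approximating $c(G)$ within some constant factor larger than $1$ is
PSPACE-hard.

\section{Notation}

Graphs are finite and simple. The edge joining $x$ and $y$ is written $xy$, and
the \emph{arc} from $x$ to $y$ is written $(x,y)$. For sets of vertices,
$X\to Y$ stands for all arcs from $X$ to $Y$. A \emph{bypass} of an arc $(x,y)$
is a directed path from $x$ to $y$ with at least two arcs. The independence
number of $G$ is $\alpha(G)$.

A \emph{position} is a triple $M=(V,A,E)$, where $A$ is an acyclic set of arcs
on $V$ and $E$ is a set of edges on $V$. Algy asks the edges of $E$ and
Strategist orients them. The \emph{known} arcs are those in $A$ and those given
as answers. An edge is \emph{implied} if it has not been asked and its ends are
joined by a directed path of known arcs. Note that either orientation of an
unasked edge that is not implied keeps the known arcs acyclic. We call $M$
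\emph{exhaustive} if Strategist can play so that no edge is ever implied.
Otherwise Algy has a strategy that produces an implied edge.

A graph $G$ is exhaustive if and only if the position $(V(G),\emptyset,E(G))$
is. Indeed, once an edge is implied, Algy can finish without asking it. On the
other hand, every acyclic partial orientation extends to an acyclic orientation
of $G$, so the game is not over while some unasked edge is not implied.

\section{A Game on Formulas}\label{formulas}

In this section every variable $v$ has six \emph{literals}: the \emph{value
literals} $v$ and $\bar v$, and four \emph{tickets} $v^{j,\sigma}$, where
$j\in\{0,1\}$ is the \emph{page} and $\sigma\in\{+,-\}$ is the \emph{sign}. A
\emph{clause} is a non-empty disjunction of literals of distinct variables. A
\emph{ticket formula} $\Psi$ is a family of clauses.

The \emph{ticket game} on $\Psi$ has one round for each variable. In a round,
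Algy chooses an unplayed variable $v$ and a page $j$. Strategist makes one of
$v$ and $\bar v$ true. After that, one of the tickets $v^{j,+}$ and $v^{j,-}$
becomes true. The other four literals of $v$ are false. Both players see the
sign, but neither controls it. We say that \emph{Strategist wins $\Psi$} if she
can ensure that every clause ends up with a true literal, whatever the signs.
We say that \emph{Algy wins $\Psi$} if he can ensure that some clause ends up
with no true literal, whatever the signs.

The \emph{incidence graph} of $\Psi$ joins each clause to the variables whose
literals it contains. We call $\Psi$ \emph{sparse} if this graph has maximum
degree at most $12$ and no cycle of length at most $300$.

We will use the theorem of Stockmeyer and Meyer~\cite{SM} that it is
PSPACE-complete to decide the truth of a sentence
\begin{equation}\label{eq:qbf}
 \Phi=\forall x_1\,\exists y_1\dots\forall x_m\,\exists y_m\ \phi(x,y),
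\end{equation}
where $\phi$ is a Boolean formula in conjunctive normal form.

\begin{lemma}\label{lm:ticket}
Given $\Phi$ as in~\eqref{eq:qbf}, one can construct in polynomial time a
sparse ticket formula $\Psi$ such that Strategist wins $\Psi$ if $\Phi$ is true
and Algy wins $\Psi$ if $\Phi$ is false.
\end{lemma}

\begin{proof}
Fix $W=12^{302}$. The variables of $\Psi$ are $y_1,\dots,y_m$, the gates of a
circuit, and \emph{clock variables} $z_1,\dots,z_N$. Here $N=LW$, where
$L\ge m$ will be specified shortly. We split the clock variables into
consecutive \emph{blocks} $Z_1,\dots,Z_L$ of size $W$ and put
$Z_{L+1}=\emptyset$. Algy will announce the value of $x_i$ by the page that he
uses in $Z_i$.

\medskip\noindent\emph{The circuit.}
For $1\le i\le m$ and $j\in\{0,1\}$, let $X_i^j$ be the disjunction of the $2W$
tickets with page $j$ of the variables in $Z_i$. Obtain $\phi^*$ from $\phi$ by
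replacing each literal $x_i$ with $X_i^1$ and each literal $\bar x_i$ with
$X_i^0$. Let
\[
 F=\bar z_N\vee\phi^*.
\]
We regard $F$ as a monotone function of the literals that occur in it.
Represent $F$ by a circuit of polynomial size with two-input AND and OR gates
and one-input COPY gates. Using COPY gates, we arrange that each literal feeds
at most one wire, each gate feeds at most two, and the output gate feeds none.
Then we insert $300$ further COPY gates into every wire.

Each gate $g$ is a variable of $\Psi$, and the wires leaving it carry the
literal $g$. An OR gate $g$ with inputs $\lambda,\mu$ contributes the clause
$\bar g\vee\lambda\vee\mu$. An AND or COPY gate $g$ contributes the clause
$\bar g\vee\lambda$ for each of its inputs $\lambda$. The output gate $g$ also
contributes the one-literal clause $g$. These are the \emph{circuit clauses}.
By monotonicity they have the following properties.
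\begin{itemize}
\item[(C1)] If all circuit clauses are satisfied, then $F$ is true.
\item[(C2)] Let $\Lambda$ be a set of input literals such that $F$ is true when
precisely these inputs are true. Give each gate the value that the circuit
computes from $\Lambda$. Then the circuit clauses are satisfied in every
outcome in which all literals of $\Lambda$ are true.
\end{itemize}

The number of gates does not depend on $L$. Let $L$ be this number plus $m$.
List the variables outside the clock as $w_1,\dots,w_L$, with $w_i=y_i$ for
$i\le m$.

\medskip\noindent\emph{The clock.}
Start with the \emph{clock clauses}
\[
 C_1=z_1,\qquad C_t=\bar z_{t-1}\vee z_t\quad(2\le t\le N).
\]
At this point the incidence graph has no cycle of length at most $300$. Indeed,
each subdivided wire gives a path with $600$ inner vertices, all of degree two.
Deleting these vertices for all wires leaves a forest, which consists of the
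path formed by the clock, stars centred at the original gates, and isolated
vertices.

Next, for each $k\in\{1,\dots,L\}$, we add every ticket of every variable in
$Z_{k+1}\cup\{w_k\}$ to one clause $C_t$ with $z_t\in Z_k$. We do so one ticket
at a time. For a ticket of $v$ we choose a clause that contains fewer than ten
tickets and is at distance more than $300$ from $v$ in the current incidence
graph.

Throughout this process, a clause has at most $12$ literals. A clock variable
occurs at most twice through its value literals in clock clauses, at most five
times in circuit clauses, and at most four times through the added tickets. Any
other variable occurs at most eight times. So all degrees are at most $12$, and
fewer than $12^{301}<W/2$ clauses are within distance $300$ of $v$. Also, at
most $4(W+1)/10<W/2$ clauses of the block contain ten tickets. Hence a suitable
clause always exists. No cycle of length at most $300$ is created, so the
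circuit clauses and the enlarged clock clauses form a sparse ticket formula
$\Psi$.

\claim1 If $\Phi$ is false, then Algy wins $\Psi$.

\bcpf
Algy plays the variables in the order $Z_1,w_1,Z_2,w_2,\dots,Z_L,w_L$, going
through each block by increasing index. When he reaches $Z_i$ with $i\le m$, he
knows $y_1,\dots,y_{i-1}$. He takes the value $x_i$ prescribed by a winning
strategy of the universal player for $\Phi$ and uses the page $x_i$ throughout
$Z_i$. Elsewhere he uses page $0$.

Suppose that Strategist makes a clock variable false, and let $z_t\in Z_k$ be
the first one. Then Algy abandons the above order. The value literals of $C_t$
are false. The tickets in $C_t$ belong to distinct variables of
$Z_{k+1}\cup\{w_k\}$, none of which has been played. Algy plays each of them
with the page opposite to that of its ticket in $C_t$. This makes $C_t$ false.

Otherwise, $z_N$ is true at the end. For every $i\le m$, the disjunction
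$X_i^{x_i}$ is true and $X_i^{1-x_i}$ is false. Thus $F$ has the value
$\phi(x,y)$, which is false. By (C1), some circuit clause is false.
\ecpf

\claim2 If $\Phi$ is true, then Strategist wins $\Psi$.

\bcpf
Fix functions $f_1,\dots,f_m$ such that $\phi(x,y)$ is true whenever
$y_i=f_i(x_1,\dots,x_i)$ for all $i$. A block is \emph{touched} if one of its
variables has been played. When $Z_i$ with $i\le m$ is first touched, let $x_i$
be the page that Algy uses. The variables of $Z_1$ are always \emph{ready}, and
those of $Z_{k+1}\cup\{w_k\}$ become ready when $Z_k$ is touched.

As long as Algy chooses only ready variables, the touched blocks form an
initial segment of $Z_1,\dots,Z_L$. Strategist begins by making each chosen
clock variable true and giving each chosen $y_i$ the value
$f_i(x_1,\dots,x_i)$, which is defined when $y_i$ is ready. She continues until
one of the following two events occurs. No gate is played before that, since
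no gate is ready while $Z_m$ is untouched.

\smallskip\emph{Case 1: $Z_m$ becomes touched, and all chosen variables were
ready.} Now $x_1,\dots,x_m$ are defined, and hence so are the values
$y_i=f_i(x_1,\dots,x_i)$. Let $\Lambda$ consist of the input literals among
$y_i,\bar y_i$ that are true for these values, together with those tickets of
$Z_1\cup\dots\cup Z_m$ that are inputs and became true when their block was
first touched. On $\Lambda$, the function $F$ equals $\phi(x,y)$ and so is
true. For the rest of the game Strategist makes all clock variables true, keeps
to these values of the $y_i$, and sets the gates as in (C2). All clauses are
satisfied.

\smallskip\emph{Case 2: before that, Algy chooses a variable
$v\in Z_{k+1}\cup\{w_k\}$ that is not ready.} Then all clock variables played
in earlier rounds lie in $Z_1\cup\dots\cup Z_{k-1}$. From this round on,
Strategist sets the gates as in (C2) with $\Lambda=\{\bar z_N\}$ and sets the
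$y_i$ arbitrarily. If $v$ is a clock variable, she makes it false. Whichever
ticket of $v$ now becomes true, it lies in a clause $C_t$ with $z_t\in Z_k$.
She then makes $z_s$ true for $s<t$ and false for $s\ge t$, which agrees with
all her answers so far. The clause $C_s$ is satisfied by $z_s$ if $s<t$, by the
ticket if $s=t$, and by $\bar z_{s-1}$ if $s>t$. As $z_N$ is false, (C2) shows
that the circuit clauses are satisfied too.
\ecpf

The two claims prove the lemma.
\end{proof}

\section{From Formulas to Positions}\label{books}

\begin{lemma}\label{lm:books}
Given a sparse ticket formula $\Psi$, one can construct in polynomial time a
position $M$ that is exhaustive if Strategist wins $\Psi$ and is not exhaustive
if Algy wins $\Psi$.
\end{lemma}

\begin{proof}
For each variable $v$ we take a separate \emph{book} $B_v$. It has four
vertices $a,b,p_0,p_1$ and five edges: the \emph{spine} $ab$ and the edges
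$ap_j,bp_j$ for $j\in\{0,1\}$. We identify the literals of $v$ with arcs on
$B_v$:
\[
 v=(a,b),\qquad \bar v=(b,a),\qquad v^{j,+}=(a,p_j),\qquad v^{j,-}=(p_j,a).
\]

A variable shares a clause with at most $12\cdot11=132$ others. So we can
greedily colour the variables with $1,\dots,133$ in such a way that the
variables of every clause get distinct colours. For a clause $C$, let
$(u_1,u_1'),\dots,(u_k,u_k')$ be its literals, listed by increasing colour. Add
two new vertices $s_C,t_C$, the edge $s_Ct_C$, and the \emph{arcs of $C$}:
\begin{equation}\label{eq:arcs}
 (s_C,u_1'),\ (u_1,u_2'),\ \dots,\ (u_{k-1},u_k'),\ (u_k,t_C).
\end{equation}
Let $A$ consist of the arcs of all clauses, and let $E$ consist of the edges of
the books and the edges $s_Ct_C$. Every arc of $A$ between two books increases
the colour, so $A$ is acyclic. This defines $M=(V,A,E)$.

The first two claims concern play inside a single book.

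\claim1 Suppose that Algy asks an edge of a book for the first time. Let $j=1$
if this edge contains $p_1$, and $j=0$ otherwise. For either orientation
$(\ell,h)$ of the spine, Strategist has a way of answering in this book such
that the spine gets the orientation $(\ell,h)$, the book stays acyclic, and no
edge is ever implied by a path inside the book. Moreover, the orientation that
$ap_j$ will get is determined by the first question and by $(\ell,h)$.

\bcpf
If the first question is the spine, she uses the arcs $(\ell,h)$, $(\ell,p)$
and $(p,h)$ for both $p\in\{p_0,p_1\}$. Only the spine has a bypass, and it has
already been asked.

Otherwise she orients the spine as $(\ell,h)$ and treats each
$p\in\{p_0,p_1\}$ as follows. If $\ell p$ is asked before $hp$, she makes $p$ a
sink of the book. If $hp$ is asked first, she makes $p$ a source of the book.
The resulting orientation is acyclic. The only arcs with a bypass are
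$(\ell,p)$ for a sink $p$ and $(p,h)$ for a source $p$. In each case the bypass
uses the other edge at $p$, which is asked later. So no edge is implied. The
last assertion is clear from the rule.
\ecpf

\claim2 Suppose that $ap_j$ is the only edge of $B_v$ asked so far. If the
answer was $(a,p_j)$, call $v$ and $v^{j,+}$ true. If it was $(p_j,a)$, call
$\bar v$ and $v^{j,-}$ true. Let $\lambda$ be any of the other four literals of
$v$. By asking edges of $B_v$, Algy can obtain an implied edge or make the
reverse of $\lambda$ a known arc.

\bcpf
Let $(\ell,h)$ be the true value literal. If Algy asks the spine while $bp_j$
is unasked, then Strategist must answer $(\ell,h)$, because the other answer
creates a directed path between $b$ and $p_j$ through $a$. This handles the
false value literal. The reverse of the false ticket with page $j$ is already
known.

Let $p=p_{1-j}$. It remains to show that Algy can make $p$ a sink or a source
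of the book, as he wishes. To get a sink, he asks $\ell p$. If the answer is
$(p,\ell)$, he asks the spine, and the forced answer $(\ell,h)$ makes $ph$
implied. So the answer is $(\ell,p)$. Next he asks $hp$. The answer $(p,h)$
would make the spine implied, so it is $(h,p)$. To get a source, he asks $hp$
and then $\ell p$, and the argument is symmetric.
\ecpf

Suppose that Algy wins $\Psi$. He follows his winning strategy in $M$, making
the move $(v,j)$ by asking the edge $ap_j$ of $B_v$. He reads off the value and
the sign as in Claim~2. When all variables have been played, some clause $C$
has no true literal. Its literals lie in distinct books, so he can apply
Claim~2 to each of them. Unless some edge is implied earlier, all arcs
$(u_i',u_i)$ become known. Together with~\eqref{eq:arcs} they form a directed
path from $s_C$ to $t_C$. The edge $s_Ct_C$ has not been asked, so it is
implied. Thus $M$ is not exhaustive.

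Now suppose that Strategist wins $\Psi$. She regards the first question in
$B_v$ as the move $(v,j)$ of the ticket game, with $j$ as in Claim~1. Her
winning strategy gives a value for $v$, that is, an orientation of the spine.
She answers in $B_v$ according to Claim~1 and takes the sign of the move from
the orientation that $ap_j$ will get. She orients every edge $s_Ct_C$ as
$(s_C,t_C)$.

Let her follow these rules until all edges have been asked, and let $D$ be the
final set of known arcs. Every clause has a true literal, and every true
literal is an arc of $D$. Each $s_C$ is a source, each $t_C$ is a sink, and
arcs between books increase the colour. So a directed path that leaves a book
never returns to it. By Claim~1, $D$ is acyclic and no edge of a book was ever
implied. It remains to verify the following.

\claim3 No arc $(s_C,t_C)$ has a bypass in $D$.

\bcpf
Let $P$ be a bypass. Its inner vertices lie in books of increasing colours, so
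it visits at most $133$ books. The first and the last of these belong to
variables of $C$.

Suppose that $P$ uses an arc of a clause other than $C$. Among the books of
variables of $C$, consider the last one visited before this arc and the first
one visited after it. The part of $P$ between them uses no arc of $C$. It gives
a walk of length at most $264$ in the incidence graph that joins two distinct
neighbours of $C$ and avoids $C$. Hence the incidence graph has a cycle of
length at most $266$, although $\Psi$ is sparse.

So $P$ moves between books only along the arcs~\eqref{eq:arcs}, and it uses all
of them. It therefore contains a directed path from $u_i'$ to $u_i$ for every
$i$. But $C$ has a true literal $(u_i,u_i')\in D$, contradicting the acyclicity
of $D$.
\ecpf

Thus $M$ is exhaustive.
\end{proof}

\section{Recognizing Exhaustive Graphs}\label{exhaustive}

It remains to get rid of the arcs that are known at the start. We do this for
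an arbitrary position. Two familiar ideas are used. One is the shift graph of
Erd\H os and Hajnal~\cite{EH}. The other is that $4$-cycles transmit
orientations in a Hasse diagram, which is standard in work on cover graphs
(see, for example,~\cite{Pr,B}). Here unasked edges have to do the
transmitting, so we replace single vertices by triples.

A \emph{chain} in a digraph is a sequence $R=(R_0,\dots,R_6)$ of disjoint
$3$-element sets of vertices such that all arcs $R_0\to R_1\to\dots\to R_6$ are
present.

\begin{lemma}\label{lm:seed}
There is an acyclic digraph $S$ in which no arc has a bypass and which has the
following property. For every orientation of the underlying graph of $S$, there
is a chain of $S$ whose arcs are all kept or all reversed by this orientation.
\end{lemma}

\begin{proof}
By Ramsey's theorem (see~\cite{GRS}), there is $r$ such that every
$2$-colouring of the triples of $\{1,\dots,r\}$ has a monochromatic set of size
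$8$. Take disjoint sets $U_{i,j}$, for $1\le i<j\le r$, of a large size $d$.
Let $S$ have the arcs $U_{i,j}\to U_{j,k}$ for all $i<j<k$. The first index
increases along arcs, so $S$ is acyclic. A directed path that starts in
$U_{i,j}$ and has at least two arcs ends in a set whose first index exceeds
$j$. So no arc has a bypass.

Take any orientation. For each triple $i<j<k$ in turn, use the bipartite Ramsey
theorem to shrink $U_{i,j}$ and $U_{j,k}$ so that the arcs between them are all
kept or all reversed. If $d$ is large enough in terms of $r$, we can finish
with three vertices in every set. Colour each triple $i<j<k$ by the alternative
that holds for it. A monochromatic set $i_0<\dots<i_7$ gives the required chain
$(U_{i_0,i_1},\dots,U_{i_6,i_7})$ of shrunken sets.
\end{proof}

\begin{lemma}\label{lm:erase}
Given a position $M=(V,A,E)$, one can construct in polynomial time a graph $G$
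that is exhaustive if and only if $M$ is exhaustive.
\end{lemma}

\begin{proof}
Fix a digraph $S$ as in Lemma~\ref{lm:seed}; it does not depend on $M$. For
every chain $R$ of $S$, take a new copy of the graph $(V,E)$. For every arc
$(u,v)\in A$, attach the following \emph{connector} to $R$ and to this copy. It
has ten new $3$-element sets $P_1,\dots,P_5,Q_1,\dots,Q_5$. With $P_0=R_0$ and
$Q_6=R_6$, its arcs are
\begin{gather}
 P_{i-1}\to P_i\to R_{i+1}\quad\text{and}\quad
 P_{i-1}\to Q_i\to Q_{i+1}\qquad(1\le i\le5),\label{eq:conn}\\
 Q_1\to\{u\}\to Q_3\to\{v\}\to Q_5.\label{eq:uv}
\end{gather}
The arcs of $S$ and of all connectors form the \emph{frame}. Let $G$ consist of
the edges of all copies of $(V,E)$ and the underlying edges of the frame. As
$S$ has a bounded number of chains, the size of $G$ is linear in that of $M$.

\claim1 If $M$ is not exhaustive, then neither is $G$.

\bcpf
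We describe a strategy for Algy, assuming at each step that no edge is implied
yet. He first asks all edges of $S$. Reversing all answers of Strategist is a
symmetry of the game, so by Lemma~\ref{lm:seed} we may assume that the arcs
$R_0\to\dots\to R_6$ of some chain $R$ are known. From now on he uses only the
copy and the connectors attached to $R$.

Number the vertices of each $3$-element set by $1,2,3$. For
$X=\{x_1,x_2,x_3\}$ and $Y=\{y_1,y_2,y_3\}$, write $X\Rightarrow Y$ if
$(x_i,y_j)$ is known for all $i\ne j$. If $X\Rightarrow Y\Rightarrow Z$, then
there is a known directed path from every $x_i$ to every $z_k$, through a
vertex $y_j$ with $j\notin\{i,k\}$.

Suppose that $X\Rightarrow Y\Rightarrow Z$, that $Y'$ is completely joined in
$G$ to $X\cup Z$, and that none of these edges at $Y'$ has been asked. Then
Algy can force $X\Rightarrow Y'\Rightarrow Z$ by asking $x_iy_j'$ and $y_j'z_i$
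for all $i\ne j$. Indeed, the answer $(y_j',x_i)$ would make $y_j'z_j$ implied,
and the answer $(z_i,y_j')$ would make $x_jy_j'$ implied.

Consider the connector of $(u,v)\in A$. For $i=1,\dots,5$ in this order, Algy
uses the above step to pass
\[
 \text{from}\quad P_{i-1}\Rightarrow R_i\Rightarrow R_{i+1}
 \quad\text{to}\quad P_{i-1}\Rightarrow P_i\Rightarrow R_{i+1}.
\]
Then, for $i=5,\dots,1$ in this order, he passes
\[
 \text{from}\quad P_{i-1}\Rightarrow P_i\Rightarrow Q_{i+1}
 \quad\text{to}\quad P_{i-1}\Rightarrow Q_i\Rightarrow Q_{i+1}.
\]
Now $Q_1\Rightarrow Q_2\Rightarrow\dots\Rightarrow Q_5$. He picks $q\in Q_3$
and asks $uq$ and $qv$. The answer $(q,u)$ would make the edges between $Q_1$
and $u$ implied. The answer $(v,q)$ would make the edges between $v$ and $Q_5$
implied. So he obtains a known directed path from $u$ to $v$.

Having done this for every arc of $A$, he follows his strategy for $M$ on the
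copy of $(V,E)$, where nothing has been asked so far. It produces an edge that
is implied in $M$. This edge is implied in $G$ as well.
\ecpf

\claim2 If $M$ is exhaustive, then so is $G$.

\bcpf
Strategist orients the edges of the frame as in the construction. In each copy
of $(V,E)$ she separately follows her strategy for $M$. Fix a moment of the
game. Let $D$ consist of \emph{all} arcs of the frame and of the answers given
so far in the copies. It suffices to show that $D$ is acyclic, that no directed
path of $D$ joins the ends of an unasked edge of a copy, and that no arc of the
frame has a bypass in $D$.

The \emph{body} of a chain $R$ consists of its copy of $V$ and the new vertices
of its connectors. There are no arcs between different bodies. The following
facts are read off from~\eqref{eq:conn} and~\eqref{eq:uv}.
\begin{itemize}
\item[(a)] Arcs entering the body of $R$ start in $R_0$, and arcs leaving it
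end in $R_2\cup\dots\cup R_6$.
\item[(b)] A directed path that starts in the copy of $V$ can meet the
connectors only in their sets $Q_3,Q_4,Q_5$ while it stays in the body. Hence
it can leave the body only by an arc into $R_6$. Each of its detours from the
copy back to the copy inside the body has the form $u,q,v$ with $(u,v)\in A$.
\end{itemize}

By (a), each passage of a directed path or cycle through a body can be replaced
by a directed path of $S$ with at least two arcs. Therefore no directed cycle
meets $S$, and no arc of $S$ has a bypass. Also, no directed path leaves a body
and returns to it. Such a path would lead from some $R_i$ with $i\ge2$ to
$R_0$, and the chain would close a cycle.

It now follows from (b) that a directed path or cycle through vertices of a
copy, with its ends (if any) in this copy, corresponds to a directed path or
cycle of known arcs in the game on $M$. Since Strategist follows her strategy,
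there is no such cycle, and no such path joins the ends of an unasked edge. The
arcs in~\eqref{eq:conn} increase the index, so there are no other cycles
either.

It remains to consider the arcs of a connector, say that of $(u,v)$ attached to
$R$. Let $K$ consist of its new vertices, the sets $R_0,\dots,R_6$, and $u,v$.
Give the vertices of $P_i$, $Q_i$ and $R_i$ the \emph{level} $i$, give $u$ the
level $2$, and give $v$ the level $4$. Each arc of the connector raises the
level by exactly one.

We show that every directed path with both ends in $K$ and no inner vertex in
$K$ raises the level. If it is not an arc of the connector, then neither of its
ends is a new vertex, and there are four cases.
\begin{itemize}
\item It goes from $R_i$ to $R_j$. Then $j<i$ would give a directed cycle, and
$j=i$ would give a bypass of an arc of the chain. So $j>i$.
\item It goes from the chain to $u$ or $v$. By (a), it starts in $R_0$.
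\item It goes from $u$ or $v$ to the chain. By (b), it ends in $R_6$.
\item It joins $u$ and $v$. Since $D$ is acyclic, it goes from $u$ to $v$.
\end{itemize}
Every arc of the connector has a new vertex as an end, and all neighbours of
that vertex lie in $K$. So a bypass of this arc would have an inner vertex in
$K$ and would raise the level by at least two, which is impossible.
\ecpf

This completes the proof of the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The game lasts at most $e(G)$ rounds, and one can test in polynomial time
whether it is over. So a depth-first search of the game tree computes $c(G)$ in
polynomial space.

Given a sentence $\Phi$ as in~\eqref{eq:qbf}, apply Lemmas~\ref{lm:ticket},
\ref{lm:books} and~\ref{lm:erase} in turn. In polynomial time we obtain a graph
$G$ that is exhaustive if and only if $\Phi$ is true. This proves the first
statement. The second follows by taking $k=e(G)-1$, since PSPACE is closed
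under complementation.
\end{proof}

\brm In the graphs that we construct, all vertices outside $S$ have bounded
degree. Hence Theorem~\ref{th:main} holds for graphs of bounded chromatic
number. On such graphs $e(G)$ approximates $c(G)$ within a constant factor. To
see this, put the $\chi$ colour classes in a random order and direct all edges
forward. Arcs between consecutive classes have no bypass and so must be asked.
Their expected number is $2e(G)/\chi$.

\section{Approximating $c(G)$}\label{approx}

We need the following theorem, in which Zuckerman derandomized a reduction of
H\aa stad~\cite{H}.

\begin{theorem}[Zuckerman~\cite{Z}]\label{th:Z}
For every $\delta>0$, it is NP-hard to approximate the independence number of a
graph of order $n$ within a factor $n^{1-\delta}$.
\end{theorem}

The upper bound in the next lemma uses the insertion method of Faigle and
Tur\'an~\cite{FT} for sorting posets of small width.

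\begin{lemma}\label{lm:join}
Let $G$ have order $n$. Obtain $H$ from $G$ by adding an independent set $U$ of
$n$ new vertices and joining each of them to all of $V(G)$. Then
\[
 n\,\alpha(G)\le c(H)\le 2n\,\alpha(G)\,\lceil\log_2(n+1)\rceil .
\]
\end{lemma}

\begin{proof}
Let $I$ be a largest independent set of $G$. Order $V(H)$ so that
$V(G)\setminus I$ comes first, then $I$, and then $U$. Strategist directs all
edges forward. Every arc leaving $I$ ends in $U$, and the vertices of $U$ are
sinks. So none of the $n\,\alpha(G)$ arcs from $I$ to $U$ has a bypass, and
Algy must ask them all.

For the upper bound, Algy takes the vertices one by one, those of $G$ first.
When he reaches $x$, he knows the orientation of all edges among the earlier
vertices. The earlier neighbours of $x$ lie in $V(G)$, and reachability in this
orientation is a partial order on them. Every antichain is an independent set
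of $G$. By Dilworth's theorem~\cite{D}, these neighbours can be split into at
most $\alpha(G)$ linearly ordered sets. In each set, the vertices whose edges
point towards $x$ form an initial segment, by acyclicity. Binary search finds
this segment with at most $\lceil\log_2(n+1)\rceil$ questions. Summing over the
$2n$ vertices gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:approx}]
We may assume that $\e<1$. The graph $H$ of Lemma~\ref{lm:join} has order $2n$.
An approximation of $c(H)$ within a factor $(2n)^{1-\e}$ gives an approximation
of $\alpha(G)$ within a factor
\[
 2\,(2n)^{1-\e}\,\lceil\log_2(n+1)\rceil\le n^{1-\e/2},
\]
provided that $n$ is large. The result follows from Theorem~\ref{th:Z} with
$\delta=\e/2$.
\end{proof}

\brm The lower bound in Lemma~\ref{lm:join} comes from one fixed orientation.
So Theorem~\ref{th:approx} remains true if Algy may use randomness, must always
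be correct, and is charged the expected number of questions on the worst
orientation.

\end{document}
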